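# A short proof of the boundary Harnack inequality for the $p(\cdot)$-Laplacian, without the interior Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamowicz and Lundström proved that a positive $p(\cdot)$-harmonic function vanishing on part of a $C^{1,1}$ boundary is comparable to the distance to the boundary. Their constants depend on the function only through its supremum and its value at one point. We prove this theorem directly from the weak formulation. The proof uses no Harnack inequality, Hölder estimate, viscosity theory, iteration or chain of balls. Testing the equation against cones gives one ball on which the solution is not small, and three comparisons with explicit radial functions finish the proof.

## 1. Introduction

### The theorem

Let $n\ge2$, and let $p:\mathbb R^n\to\mathbb R$ be bounded and Lipschitz, with $p\ge p^->1$ and $|\nabla p|\le L$. Write $V(\zeta)=|\zeta|^{p(x)-2}\zeta$. A function $u\in C(U)\cap W^{1,p(\cdot)}_{\rm loc}(U)$ is *$p(\cdot)$-harmonic* in the open set $U$ if

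$$\int_U V(\nabla u)\cdot\nabla f\,dx=0\qquad\text{for all }f\in C_0^\infty(U).\tag{1}$$

In that case $k-u$ is also $p(\cdot)$-harmonic for every constant $k$.

A domain $\Omega$ satisfies the *ball condition* with radius $R$ if every point of $\partial\Omega$ lies on the boundary of two open balls of radius $R$, one contained in $\Omega$ and one in its complement. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Theorem.** *Let $\Omega$ satisfy the ball condition with radius $R$. Let $w\in\partial\Omega$, $0<r<R$ and $s=r/6$, and let $A\in\Omega$ be the point with $|A-w|=d(A)=2s$. Let $u$ be positive and $p(\cdot)$-harmonic in $\Omega\cap B(w,r)$, and let it vanish continuously on $\partial\Omega\cap B(w,r)$. Suppose that*

$$0<m\le u(A),\qquad \sup_{\Omega\cap B(w,5s)}u\le M<\infty .$$

*Then there is a constant $C_u$, depending only on $n,p^-,L,R,m,M$, such that*

$$\frac1{C_u}\,\frac{d(x)}r\le u(x)\le C_u\,\frac{d(x)}r\qquad\text{for }x\in\Omega\cap B(w,r/6).\tag{i}$$

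*If $v$ is a second such function, then*

$$\frac1{C_uC_v}\le\frac{u(x)}{v(x)}\le C_uC_v\qquad\text{for }x\in\Omega\cap B(w,r/6).\tag{ii}$$

The supremum in the statement is always finite, by continuity.

This contains the main theorem of Adamowicz and Lundström [1, Theorem 5.4]. They prove (i) and (ii) in $B(w,r/\tilde c)$ for some $\tilde c=\tilde c(R,p^-,L)$. Their constant depends on $n,p^-,L,R$, on $\sup p$, on $\sup_{\Omega\cap B(w,r)}u$, and on the value of $u$ at height $2r/\tilde c$ above $w$. Here $\tilde c=6$, and $\sup p$ does not enter. Any larger $\tilde c$ is covered by shrinking $r$.

### Previous proofs

For constant $p$, the result is due to Aikawa, Kilpeläinen, Shanmugalingam and Zhong [2], who combine barriers on tangent balls with the Harnack inequality. For constant $p$, the boundary Harnack inequality also holds in Lipschitz domains [10], and a recent preprint treats uniform domains [7].

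For variable $p$, I know of three approaches.

* Adamowicz and Lundström [1] use Alkhutov's Harnack inequality [3], namely $\sup_{B_\rho}u\le c_H(\inf_{B_\rho}u+\rho)$, to bound $u$ from below on a small ball around $A$. They transport this bound along a chain of barriers whose length depends on $u$.
* Avelin and Julin [4] prove, for $p\in C^1$, a version of (ii) with essentially sharp dependence on $u(A)$ and no dependence on $\sup u$. They use viscosity solutions, Julin's generalized Harnack inequality [8] and a Carleson estimate. I do not reprove that refinement.
* Lundström, Olofsson and Toivanen [12], and Lundström, Olofsson and Singh [11], give barrier proofs for general equations. Their lower estimates are expressed through the infimum of $u$ over a whole interior region, as in [1, Lemma 5.1(i)]. To obtain the theorem, one must still bound that infimum in terms of $u(A)$ and $\sup u$.

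The substantial step is therefore the passage from the value at one point to a lower bound on a region. The proofs above that take this step rely on an interior Harnack inequality.

### What is new

The contribution is the proof, which rests on two observations.

First, a lower bound *around $A$* is unnecessary. It suffices to have one on *some* ball of definite size near $A$, and this follows from elementary $W^{1,1}$ estimates.

Second, a barrier that works on annuli of every ratio spreads this bound in a single step, however small the ball is.

| Step | In [1] | Here |
|---|---|---|
| From $u(A)$ to a ball | Harnack inequality, quoted | Lemmas 1 and 2, proved from (1) |
| Barriers | Small annuli of ratio 2, checked by computing the Hessian | Any ratio and any radius up to $R$, checked in one formula, (5) |
| From that ball to the boundary | A chain whose length depends on $u$ | Two comparisons |
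| Comparison principle and Lipschitz continuity of the normal | Quoted | Proved in a few lines each |

The individual devices have precedents. The use of tangent balls follows Hopf and [2]. Barriers whose slope solves an ODE appear in [4, 12]. The differential inequality in Lemma 1 is a classical form of De Giorgi's level set method, found in [9, Chapter 2]; see also Tilli's approach to regularity without iteration [13]. Deducing a "clean ball" from density and energy estimates, as in Lemma 2, is an idea from the theory of minimal surfaces; see, for example, [5, Corollary 4.3]. To my knowledge, these devices have not been combined to prove the theorem.

### Tools and conventions

Besides the usual calculus of Sobolev functions, we use two textbook facts.

**Density.** For bounded Lipschitz $p$, every $f\in W^{1,p(\cdot)}(U)$ with compact support in $U$ is a $W^{1,p(\cdot)}$-limit of functions in $C_0^\infty(U)$ [6, Chapter 9]. Hence (1) holds for such $f$.

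**Sobolev and translation inequalities.** For $f\in W^{1,1}(\mathbb R^n)$ and $h\in\mathbb R^n$,

$$\|f\|_{n/(n-1)}\le\|\nabla f\|_1,\qquad \|f(\cdot+h)-f\|_1\le|h|\,\|\nabla f\|_1.\tag{2}$$

We call $n,p^-,L,R,m,M$ the *data*; note that $m\le M$. The letters $c$ and $C$ denote positive constants that depend only on the data.

## 2. A ball on which $u$ is not small

The first lemma estimates the part of a solution that lies above a cone.

**Lemma 1.** *Let $0<\rho\le R$ and $k>0$. Let $u\le M$ be $p(\cdot)$-harmonic in $B=B(a,\rho)$. Define*

$$f(x)=\Big(u(x)-k-\frac M\rho|x-a|\Big)_+\ \text{ in }B,\qquad f=0\ \text{ outside }B.$$

*Then $f\in W^{1,1}(\mathbb R^n)$, and*

$$\int|\nabla f|\le C\rho^{n-1},\qquad \int f\ge c\,f(a)^{n+1}\rho^n .$$

*Proof.* The function $f$ vanishes where $|x-a|\ge(1-k/M)\rho$, so it has compact support in $B$. Put $\sigma=M/\rho$, and let $E_t=\{f>t\}$ for $t\ge0$. Testing (1) with $(f-t)_+$ gives

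$$0\ge\int_{E_t}|\nabla u|^{p-1}\big(|\nabla u|-\sigma\big)\ge\int_{E_t}\sigma^{p-1}\big(|\nabla u|-\sigma\big).$$

The second inequality holds because $|\nabla u|^{p-1}-\sigma^{p-1}$ has the sign of $|\nabla u|-\sigma$.

The ratio of any two values of the weight $\sigma^{p(x)-1}$ in $B$ is at most $\exp(2L\rho|\log(M/\rho)|)$, which is bounded for $0<\rho\le R$. Hence $\int_{E_t}|\nabla u|\le C\sigma|E_t|$, and so

$$\int_{E_t}|\nabla f|\le\frac C\rho\,|E_t|.\tag{3}$$

Taking $t=0$ proves the first estimate.

For the second, let $F(t)=\int(f-t)_+$. This function is Lipschitz, and $F'(t)=-|E_t|$ for almost every $t$. By Hölder's inequality, (2) and (3),

$$F(t)\le|E_t|^{1/n}\int_{E_t}|\nabla f|\le\frac C\rho\,\big(-F'(t)\big)^{(n+1)/n}.$$

Since $f$ is continuous, $F>0$ on $[0,f(a))$. Almost everywhere on this interval we therefore have

$$-\big(F^{1/(n+1)}\big)'\ge c\,\rho^{n/(n+1)}.$$

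Integrating gives $F(0)\ge c\,f(a)^{n+1}\rho^n$. ∎

**Lemma 2.** *There is $\theta_0\in(0,1)$, depending only on the data, with the following property. Let $0<\rho\le R$, and let $u$ be $p(\cdot)$-harmonic in $B(a,3\rho)$ with $0\le u\le M$ and $u(a)\ge m$. Then $u\ge m/4$ in $B(y,\theta_0\rho)$ for some $y\in B(a,\rho)$.*

*Proof.* Let $0<\delta\le\rho$. Suppose that, for every $x\in B(a,\rho)$, the ball $B(x,\delta)$ contains a point $x'$ with $u(x')<m/4$. It suffices to show that $\delta\ge c\rho$.

Apply Lemma 1 to $M-u$ in $B(x',\delta)\subset B(x,2\delta)\subset B(a,3\rho)$, with $k=M-m/2$. The resulting function is at least $m/4$ at $x'$, so its integral is at least $c\delta^n$. It is at most $m/2$ everywhere, and it vanishes where $u\ge m/2$. Therefore

$$\big|B(x,2\delta)\cap\{u<m/2\}\big|\ge c\,\delta^n\qquad\text{for every }x\in B(a,\rho).\tag{4}$$

Now let $f$ be the function of Lemma 1 for $u$ in $B(a,\rho)$, with $k=m/2$. It vanishes on $\{u<m/2\}$ and outside $B(a,\rho)$. Hence (4) implies

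$$c\,\delta^nf(x)\le\int_{|h|<2\delta}|f(x+h)-f(x)|\,dh\qquad\text{for every }x\in\mathbb R^n.$$

Integrating in $x$ and using (2), we get $\int f\le C\delta\int|\nabla f|$. Since $f(a)\ge m/2$, Lemma 1 turns this into $c\rho^n\le C\delta\rho^{n-1}$. Thus $\delta\ge c\rho$. ∎

## 3. The barrier

**Lemma 3.** *Let $0<\theta<1$ and $\mu>0$. There is $N=N(n,p^-,L,R,\theta,\mu)$ such that the following holds for all $z\in\mathbb R^n$ and $0<\rho\le R$. Write $\tau(x)=|x-z|/\rho$ and $D=\{\theta<\tau<1\}$.*

*(a) If $u\ge0$ is $p(\cdot)$-harmonic in $B(z,\rho)$ and $u\ge\mu$ in $B(z,\theta\rho)$, then $u\ge(1-\tau)/N$ in $B(z,\rho)$.*

*(b) Let $U\subset D$ be open, and let $u\in C(\overline U)$ be $p(\cdot)$-harmonic in $U$. If $u\le(1-\theta)\mu$ in $U$ and $u=0$ on $\partial U\cap B(z,\rho)$, then $u\le N(\tau-\theta)$ in $U$.*

*Proof.* Choose $K$ so that

$$(p^--1)K\ge L\rho\,(1+|\log\rho|)+\frac{n-1}\theta\qquad\text{for all }\rho\in(0,R].$$

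Put $\lambda=1+|\log\mu|$ and $N=\exp(\lambda e^K)$. On $[0,1]$ define

$$\ell_-(t)=-\lambda e^{Kt},\qquad \ell_+(t)=\lambda e^{K(1-t)}.$$

Both functions satisfy $|\ell|\ge1$ and $\ell'=-K|\ell|$. Moreover,

$$1/N\le e^{\ell_-}\le\mu\le e^{\ell_+}\le N.$$

Let $\ell$ be either function, and let $\phi=H(\tau)$, where $H'=e^{\ell}$. Then $\nabla\phi=g\omega$, with $g=e^{\ell(\tau)}/\rho$ and $\omega=(x-z)/|x-z|$. The field $V(\nabla\phi)=g^{p-1}\omega$ is Lipschitz in $D$, and almost everywhere

$$
\begin{aligned}
\frac{\rho\operatorname{div}V(\nabla\phi)}{g^{p-1}}
&=(p-1)\ell'+\rho\,(\ell-\log\rho)\,\nabla p\cdot\omega+\frac{n-1}\tau\\
&\le|\ell|\Big(-(p^--1)K+L\rho\,(1+|\log\rho|)+\frac{n-1}\theta\Big)\le0 .
\end{aligned}\tag{5}
$$

This gives a comparison principle: *if $v$ is $p(\cdot)$-harmonic in an open set $U\subset D$ and $\limsup(v-\phi)\le0$ at every point of $\partial U$, then $v\le\phi$ in $U$.* Indeed, for $\varepsilon>0$ the function $f=(v-\phi-\varepsilon)_+$ has compact support in $U$. By (1) and (5),

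$$\int_{\{f>0\}}\big(V(\nabla v)-V(\nabla\phi)\big)\cdot(\nabla v-\nabla\phi)=\int_U f\operatorname{div}V(\nabla\phi)\le0 .$$

For each $x$, the map $V$ is the gradient of a strictly convex function, so it is strictly monotone. Hence $\nabla f=0$ almost everywhere, and $f=0$. Letting $\varepsilon\to0$ proves the claim.

For (a), take $U=D$, $v=-u$ and $\phi=-\int_\tau^1e^{\ell_-(t)}\,dt$. We have $\phi=0$ on the outer sphere and $\phi\ge-\mu$ on the inner sphere. Comparison gives $u\ge-\phi\ge(1-\tau)/N$ in $D$. Where $\tau\le\theta$, we already have $u\ge\mu\ge1/N$.

For (b), take $v=u$ and $\phi=\int_\theta^\tau e^{\ell_+(t)}\,dt$. We have $\phi\ge0$ on $\overline D$ and $\phi\ge(1-\theta)\mu$ on the outer sphere. Comparison gives $u\le\phi\le N(\tau-\theta)$. ∎

## 4. Proof of the theorem

**Geometry.** Two disjoint open balls with a common boundary point are tangent there. Hence the interior and exterior balls at $\xi\in\partial\Omega$ have centres $\xi+R\nu(\xi)$ and $\xi-R\nu(\xi)$, for a unit vector $\nu(\xi)$.

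If $\xi$ is a boundary point nearest to $x\in\Omega$, the same fact applies to $B(x,d(x))$ and the exterior ball at $\xi$. It gives $x=\xi+d(x)\nu(\xi)$. In particular, $A=w+2s\nu(w)$.

Fix $x\in\Omega\cap B(w,s)$ and a nearest boundary point $\xi$. Write $d=d(x)$ and $\nu=\nu(\xi)$. Then $d<s$ and $|\xi-w|<2s$. The interior ball at each of the points $\xi,w$ is disjoint from the exterior ball at the other, so

$$\big|\xi-w\pm R\,(\nu+\nu(w))\big|\ge2R .$$

Squaring and adding these two inequalities gives

$$|\xi-w|^2\ge R^2\big(4-|\nu+\nu(w)|^2\big)=R^2|\nu-\nu(w)|^2.$$

Since $R>6s$, it follows that

$$|\nu-\nu(w)|<1/3.\tag{6}$$

**Upper bound.** Let $z=\xi-s\nu$ and $U=\Omega\cap B(z,2s)$. Then $x\in U\subset B(w,5s)$. The ball $B(z,s)$ lies in the exterior ball at $\xi$, so the open set $U$ does not meet its closure. Lemma 3(b), with $\rho=2s$, $\theta=1/2$ and $\mu=2M$, gives

$$u(x)\le N\Big(\frac{s+d}{2s}-\frac12\Big)=3N\,\frac dr .$$

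**Lower bound.** Put $\eta=s/12$. The ball $B(A,24\eta)=B(A,2s)$ lies in $\Omega\cap B(w,4s)$. By Lemma 2, there is $y\in B(A,\eta)$ such that $u\ge m/4$ in $B(y,\theta_0\eta)$.

Apply Lemma 3(a) in $B(y,23\eta)\subset B(A,24\eta)$, with $\theta=\theta_0/23$ and $\mu=m/4$. We obtain

$$u\ge c_1\quad\text{in }B(y,22\eta),\tag{7}$$

where $c_1>0$ depends only on the data.

Now let $z'=x+2s\nu=\xi+(2s+d)\nu$. By (6),

$$|z'-A|\le|x-w|+2s\,|\nu-\nu(w)|<5s/3=20\eta .$$

Thus $|z'-y|<21\eta$, and (7) gives $u\ge c_1$ in $B(z',\eta)$.

The ball $B(z',2s+d)$ has radius less than $3s=36\eta$. It lies in the interior ball at $\xi$. It also lies in $B(w,r)$, because $|z'-w|<3s$. Lemma 3(a) in this ball, with $\theta=1/36$ and $\mu=c_1$, gives

$$u(x)\ge c\Big(1-\frac{2s}{2s+d}\Big)\ge c\,\frac d{3s}=2c\,\frac dr .$$

In all three applications of Lemma 3, the parameters $\theta$ and $\mu$ depend only on the data. This proves (i). Dividing the estimates for $u$ by those for $v$ proves (ii). ∎

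## References

1. T. Adamowicz and N. L. P. Lundström, *The boundary Harnack inequality for variable exponent $p$-Laplacian, Carleson estimates, barrier functions and $p(\cdot)$-harmonic measures*, Ann. Mat. Pura Appl. 195 (2016); arXiv:1405.2678.
2. H. Aikawa, T. Kilpeläinen, N. Shanmugalingam and X. Zhong, *Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains*, Potential Anal. 26 (2007).
3. Yu. A. Alkhutov, *The Harnack inequality and the Hölder property of solutions of nonlinear elliptic equations with a nonstandard growth condition*, Differential Equations 33 (1997).
4. B. Avelin and V. Julin, *A Carleson type inequality for fully nonlinear elliptic equations with non-Lipschitz drift term*, J. Funct. Anal. 272 (2017); arXiv:1508.06403.
5. L. Caffarelli, J.-M. Roquejoffre and O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010); arXiv:0905.1183.
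6. L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Mathematics 2017, Springer, 2011.
7. T. Hara, *Boundary Harnack principle for $p$-harmonic functions on uniform domains*, arXiv:2612.00618.
8. V. Julin, *Generalized Harnack inequality for nonhomogeneous elliptic equations*, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1311.3619.
9. O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
10. J. L. Lewis and K. Nyström, *Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains*, Ann. Sci. École Norm. Sup. 40 (2007).
11. N. L. P. Lundström, M. Olofsson and J. Singh, *Estimates for viscosity solutions of fully nonlinear equations near smooth boundaries*, arXiv:2506.12477.
12. N. L. P. Lundström, M. Olofsson and O. Toivanen, *Strong maximum principle and boundary estimates for nonhomogeneous elliptic equations*, arXiv:2005.03338.
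13. P. Tilli, *Remarks on the Hölder continuity of solutions to elliptic equations in divergence form*, Calc. Var. Partial Differential Equations 25 (2006).
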